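\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\spP}{\mathbf{\#P}}
\newcommand{\spETH}{\mathbf{\#ETH}}
\newcommand{\spSH}{\mathbf{\#SH}}
\newcommand{\SAT}{\#3\mathrm{SAT}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mon}{\operatorname{mon}}

\title{A Short Proof of the Dichotomy for the Bivariate Ising Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bivariate Ising polynomial $Z(G;\mathsf t,\mathsf y)$ is the partition
function of the Ising model with uniform interaction and uniform external
field. T.~Kotek proved that each of its rational evaluations is either
polynomial-time computable or $\spP$-hard on simple graphs, and that the hard
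evaluations need time exponential in $n/\log^6 n$ on $n$-vertex graphs unless
$\spETH$ fails.

We give a short proof of this theorem, with $n$ in place of $n/\log^6 n$.
It is a polynomial-time reduction from $\SAT$ whose queries have linearly many
vertices. The reduction uses a single interpolation, and its gadgets are single
vertices.
\end{abstract}

\maketitle

\section{Introduction}

In the Ising model each vertex of a simple graph $G$ carries a positive or a
negative spin. If all edges have the same interaction and all vertices the same
external field, the partition function is a polynomial
$Z(G;\mathsf t,\mathsf y)$. Here $\mathsf t$ marks the edges whose ends have
equal spins and $\mathsf y$ marks the vertices of positive spin. D.~Andr\'en
and K.~Markstr\"om studied its combinatorics in \cite{AM}.

T.~Kotek \cite[Theorem 1]{Kotek} classified the evaluations
$Z(G;\gamma,\delta)$ at all rational points. At the hard points he also gave a
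lower bound under the counting Exponential Time Hypothesis $\spETH$ of
\cite{DHMTW}. His proof interpolates the two variables separately, using two
families of gadgets of polylogarithmic size. Most of the work goes into
evaluating these gadgets and into estimates showing that their values are
distinct. The lines $\delta=1$, $\delta=-1$ and $\delta=-\gamma$ are treated
separately.

For $\delta>0$, the $\spP$-hardness is an instance of the general theory of
partition functions \cite{DG,BG,GGJT}, in which one first removes the vertex
weights and then proves hardness without them. C.~Liu and B.~Meng \cite{LM}
give a compact version of the first step, again for positive weights.
J.-Y.~Cai and M.~Kowalczyk \cite{CK} classified two-spin systems with complex
weights on regular graphs, by a considerably longer argument.

R.~Curticapean \cite{Cur} observed that interpolation with a separate gadget at
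each vertex must increase the number of vertices by an unbounded factor. His
block interpolation avoids this loss by making subexponentially many queries.
Y.~Liu \cite{Liu} applied it to complex-weighted Boolean constraint problems.
In that setting a field may be applied to a variable any number of times,
whereas here it acts exactly once on every vertex.

We prove Kotek's theorem in the following form, where $n_G$ denotes the number
of vertices of $G$. The original has $n_G/\log^6 n_G$ in the exponent.

\begin{thm}[Dichotomy theorem]\label{th:main}
Let $(\gamma,\delta)\in\Q^2$.
\begin{enumerate}
\item For $\gamma\in\{-1,0,1\}$, and for $\delta=0$, there is a polynomial-time
algorithm for $Z(G;\gamma,\delta)$.
\item At all other points, computing $Z(G;\gamma,\delta)$ on simple graphs is
$\spP$-hard. Moreover, unless $\spETH$ fails, there is $c>0$ such that it
cannot be done in time $O(2^{c\,n_G})$.
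\end{enumerate}
\end{thm}

Both hardness statements come from one reduction. The \emph{size} of a formula
is its number of variables plus its number of clauses.

\begin{thm}[Reduction with linearly many vertices]\label{th:red}
Let $\gamma\in\Q\setminus\{-1,0,1\}$ and $\delta\in\Q\setminus\{0\}$. The
satisfying assignments of a $3$CNF formula of size $s$ can be counted in
polynomial time with an oracle for $Z(-;\gamma,\delta)$, which is queried only
on simple graphs with $O(s)$ vertices.
\end{thm}

Refutations of $\spETH$ were announced in October 2026 \cite{OpenAI,Anthropic},
and they make every statement conditional on it vacuous. We do not use them.
Theorem~\ref{th:red} is unconditional, and it also gives a lower bound under the
hypothesis $\spSH$ that has been proposed as a replacement \cite{MIT}; see
Section~\ref{se:conclusion}.

The idea of the proof is to let a whole set $U$ of vertices share its gadgets.
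A new vertex joined to all of $U$ contributes a factor that depends only on the
number $j$ of positive spins in $U$. Joining it also to a root of positive spin
changes this factor by $\delta(\gamma-1)\gamma^j$. This difference determines
$j$ at every hard point, so interpolation lets us choose the field on $U$
freely, at the cost of at most $|U|$ new vertices. With freely chosen fields,
two vertices per edge suffice to count independent sets.

Several ingredients are borrowed. Interpolation with new vertices joined to the
whole graph goes back to N.~Linial's reduction for the chromatic polynomial
\cite{Linial}, which is used for exponential lower bounds in \cite{DHMTW}. The
root plays the part of the ghost spin of R.~B.~Griffiths \cite{Griffiths}.
Lemma~\ref{lem:root} is a simple case of the pinning argument of M.~Dyer,
L.~A.~Goldberg and M.~Jerrum \cite{DGJ}; see also the one-root restriction in
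\cite{LM}. The cases $d=1,2$ of Equation~\eqref{eq:vertex} appear in
\cite{Kotek}, and the graph in Lemma~\ref{lem:sat} is taken from the proof of
\cite[Theorem 1.2]{DHMTW}. Our contribution is Lemma~\ref{lem:field} and its
use in Lemma~\ref{lem:is}. The only results we quote without proof on the way
to Theorem~\ref{th:main} are the two facts about $\SAT$ in
Proposition~\ref{prop:sat}.

\section{Preliminaries}

\subsection{Definition of the Ising polynomial}

Graphs are simple, $m_G$ is the number of edges of $G$, and $0^0=1$. We
identify a spin assignment with the set $S\subseteq V(G)$ of vertices of
positive spin. Let $\mon_G(S)$ be the number of edges with both ends in $S$ or
both ends outside $S$.

\begin{defn}[The bivariate Ising polynomial]
\[
 Z(G;\mathsf t,\mathsf y)=\sum_{S\subseteq V(G)}
 \mathsf t^{\mon_G(S)}\,\mathsf y^{|S|}\,.
\]
\end{defn}

A vertex has \emph{field} $y$ if it contributes the factor $y$ when it is in
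$S$ and the factor $1$ otherwise. Let $\mathsf t=\gamma$, and let $w$ be a
vertex with field $y$ and with $d$ neighbours, $j$ of which are in $S$. If we
sum over the two spins of $w$, keeping all other spins fixed, then $w$ and its
edges contribute
\begin{equation}\label{eq:vertex}
 y\gamma^{j}+\gamma^{d-j}\,.
\end{equation}
We call this \emph{summing out} $w$. Pairwise non-adjacent vertices can be
summed out independently, and their contributions multiply.

\subsection{Complexity of $\SAT$}

$\SAT$ is the problem of counting the satisfying assignments of a $3$CNF
formula. The hypothesis $\spETH$ says that, for some $c>0$, no deterministic
algorithm solves it in time $O(2^{c\nu})$ on formulas with $\nu$ variables.
Hardness for $\spP$ refers to polynomial-time Turing reductions.

\begin{prop}\label{prop:sat}\
\begin{enumerate}
\item $\SAT$ is $\spP$-hard \cite{Valiant}.
\item If $\spETH$ holds, there is $c_0>0$ such that no deterministic algorithm
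solves $\SAT$ in time $O(2^{c_0s})$ on formulas of size $s$
\cite[Theorem 1.1]{DHMTW}.
\end{enumerate}
\end{prop}

Part (ii) is the counting form of the sparsification lemma, and is stated in
\cite{DHMTW} for the number of clauses. The two versions are equivalent: an
unused variable only doubles the count, and without unused variables $s$ is at
most four times the number of clauses.

\section{Exponential Time Lower Bound}

In Sections~\ref{se:root}--\ref{se:is} we fix rational numbers
$\gamma\notin\{-1,0,1\}$ and $\delta\neq0$. We write $Z(G)$ for
$Z(G;\gamma,\delta)$, and \emph{the oracle} is an oracle for $Z(G)$.

\subsection{Rooted graphs}\label{se:root}

For $r\in V(G)$, let $Z_r(G)$ be the sum of those terms of $Z(G)$ for which
$r\in S$.

\begin{lem}\label{lem:root}
$Z_r(G)$ can be computed from at most two oracle queries, each with at most
$n_G+1$ vertices.
\end{lem}

\begin{proof}
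If $\delta=1$, then $S$ and its complement have the same weight, so
$Z_r(G)=Z(G)/2$. Otherwise let $G'$ be $G$ with a new leaf attached to $r$.
Summing out the leaf gives
\begin{align*}
 Z(G')&=(\delta\gamma+1)\,Z_r(G)+(\delta+\gamma)\bigl(Z(G)-Z_r(G)\bigr)\\
      &=(\delta+\gamma)\,Z(G)+(\gamma-1)(\delta-1)\,Z_r(G)\,,
\end{align*}
and we solve for $Z_r(G)$.
\end{proof}

\subsection{Changing the field}

\begin{defn}
Let $H$ be a graph whose vertex set is partitioned into $V_1,V_2,V_3$, and let
$n_i=|V_i|$. For functions $f_i:\{0,\ldots,n_i\}\to\Q$, given as tables, let
\[
 Z(H;f_1,f_2,f_3)=\sum_{S\subseteq V(H)}\gamma^{\mon_H(S)}
 \prod_{i=1}^3 f_i\bigl(|S\cap V_i|\bigr)\,.
\]
\end{defn}

Taking $f_i(j)=y^j$ gives every vertex of $V_i$ the field $y$.

\begin{lem}\label{lem:field}
$Z(H;f_1,f_2,f_3)$ can be computed in polynomial time using oracle queries with
at most $2n_H+2$ vertices.
\end{lem}

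\begin{proof}
Let $\bar a,\bar b$ be triples of non-negative integers with $a_i+b_i\le n_i$.
Form $H_{\bar a,\bar b}$ by adding to $H$ a root $r$ and, for each $i$,
\begin{itemize}
\item $a_i$ vertices with neighbourhood $V_i\cup\{r\}$, and
\item $b_i$ vertices with neighbourhood $V_i$.
\end{itemize}
This graph is simple and has at most $2n_H+1$ vertices, so
Lemma~\ref{lem:root} gives us $Z_r(H_{\bar a,\bar b})$.

For $S\subseteq V(H)$ write $j_i=|S\cap V_i|$. By \eqref{eq:vertex}, when the
root has positive spin the two kinds of added vertex contribute
\[
 \alpha_i=\delta\gamma^{j_i+1}+\gamma^{n_i-j_i}
 \qquad\text{and}\qquad
 \beta_i=\delta\gamma^{j_i}+\gamma^{n_i-j_i}\,.
\]
The root itself contributes $\delta$. Summing out all added vertices other than
$r$, we get
\begin{equation}\label{eq:moments}
 Z_r(H_{\bar a,\bar b})=\delta\sum_{S\subseteq V(H)}
 \gamma^{\mon_H(S)}\delta^{|S|}\prod_{i=1}^3\alpha_i^{a_i}\beta_i^{b_i}\,.
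\end{equation}

Now
\[
 \alpha_i-\beta_i=\delta(\gamma-1)\gamma^{j_i}\,,
\]
and these numbers are distinct for distinct $j_i$, since $\delta\ne0$ and
$\gamma\notin\{-1,0,1\}$. Lagrange interpolation therefore gives a polynomial
$p_i$ of degree at most $n_i$ with
\[
 p_i\bigl(\delta(\gamma-1)\gamma^{j}\bigr)=\delta^{-j}f_i(j)
 \qquad(0\le j\le n_i)\,.
\]
Expand, in indeterminates $A_i$ and $B_i$,
\[
 \prod_{i=1}^3p_i(A_i-B_i)=\sum_{\bar a,\bar b}c_{\bar a,\bar b}
 \prod_{i=1}^3A_i^{a_i}B_i^{b_i}\,.
\]
Only exponents with $a_i+b_i\le n_i$ occur. At $A_i=\alpha_i$, $B_i=\beta_i$
the left-hand side equals $\delta^{-|S|}\prod_i f_i(j_i)$. Hence, by
\eqref{eq:moments},
\[
 \sum_{\bar a,\bar b}c_{\bar a,\bar b}\,Z_r(H_{\bar a,\bar b})
 =\delta\cdot Z(H;f_1,f_2,f_3)\,.
\]
The sum has at most $(n_H+1)^6$ terms. The interpolation nodes have $O(n_H)$
bits, so the coefficients $c_{\bar a,\bar b}$ are computable in polynomial
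time.
\end{proof}

\subsection{Independent sets}\label{se:is}

Let $I_k(G)$ be the number of independent sets of size $k$ in $G$.

\begin{lem}\label{lem:is}
Given $G$ and $k$, the number $I_k(G)$ can be computed in polynomial time using
oracle queries with $O(n_G+m_G)$ vertices.
\end{lem}

\begin{proof}
Form $H$ from $G$ by replacing each edge $e$ with two new vertices $e'$ and
$e''$, each adjacent to both ends of $e$. Let $V_1=V(G)$, let $V_2$ consist of
the vertices $e'$, and let $V_3$ consist of the vertices $e''$. Put
\[
 f_1(j)=\begin{cases}1&j=k\\0&j\ne k\end{cases}\,,\qquad
 f_2(j)=(-\gamma^{-2})^j\,,\qquad f_3(j)=(-\gamma^{4})^j\,.
\]
Fix $T=S\cap V_1$ and sum out $V_2\cup V_3$. By \eqref{eq:vertex}, an edge of
$G$ with $j$ ends in $T$ contributes
\[
 \bigl(\gamma^{2-j}-\gamma^{j-2}\bigr)\bigl(\gamma^{2-j}-\gamma^{j+4}\bigr)=
 \begin{cases}
 (\gamma^2-\gamma^{-2})(\gamma^2-\gamma^4)=\kappa & j=0\\
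 (\gamma-\gamma^{-1})(\gamma-\gamma^5)=\kappa & j=1\\
 0 & j=2\,,
 \end{cases}
\]
where $\kappa=(\gamma^4-1)(1-\gamma^2)\neq0$. So $T$ contributes $\kappa^{m_G}$
if it is an independent set of size $k$ in $G$, and $0$ otherwise. Thus
$Z(H;f_1,f_2,f_3)=\kappa^{m_G}I_k(G)$, and we apply Lemma~\ref{lem:field} with
$n_H=n_G+2m_G$.
\end{proof}

The last step is standard.

\begin{lem}\label{lem:sat}
From a $3$CNF formula $\varphi$ of size $s$ one can construct, in polynomial
time, a graph $G$ with $n_G+m_G=O(s)$ such that $\varphi$ has exactly $I_s(G)$
satisfying assignments.
\end{lem}

\begin{proof}
For each variable take two adjacent vertices, one for each truth value. For
each clause take a clique with one vertex for each of the at most seven
assignments to its variables that satisfy it. Join each such assignment to the
at most three truth-value vertices that contradict it.

The vertex set is a disjoint union of $s$ cliques, so an independent set of
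size $s$ has exactly one vertex in each. It therefore consists of a truth
assignment together with its restrictions to the clauses, each of which
satisfies its clause. Conversely, every satisfying assignment gives exactly one
such set.
\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:red}}

\begin{proof}[Proof of Theorem \ref{th:red}]
Apply Lemma~\ref{lem:is}, with $k=s$, to the graph of Lemma~\ref{lem:sat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\gamma\notin\{-1,0,1\}$ and $\delta\ne0$. Theorem~\ref{th:red} and
Proposition~\ref{prop:sat}(i) give $\spP$-hardness. Let $K$ be a constant such
that the queries in Theorem~\ref{th:red} have at most $Ks$ vertices. An
algorithm for $Z(G;\gamma,\delta)$ running in time $O(2^{c\,n_G})$ would solve
$\SAT$ in time $2^{cKs}s^{O(1)}$. If $\spETH$ holds and $c<c_0/K$, this
contradicts Proposition~\ref{prop:sat}(ii).

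At the remaining points there are explicit formulas.
\begin{itemize}
\item If $\delta=0$, only $S=\emptyset$ contributes, and
$Z(G;\gamma,0)=\gamma^{m_G}$.
\item If $\gamma=1$, then $Z(G;1,\delta)=(1+\delta)^{n_G}$.
\item If $\gamma=-1$, we use that the number $m_G-\mon_G(S)$ of edges leaving
$S$ has the parity of $\sum_{v\in S}\deg v$. This gives
\[
 Z(G;-1,\delta)=(-1)^{m_G}\prod_{v\in V(G)}\bigl(1+(-1)^{\deg v}\delta\bigr)\,.
\]
\item If $\gamma=0$, then $S$ contributes only if every edge has exactly one
end in $S$. So $Z(G;0,\delta)=0$ unless $G$ is bipartite. In that case it is
the product of $\delta^{|X|}+\delta^{|Y|}$ over the components of $G$, where
$X$ and $Y$ are the two sides of the component. \qedhere
\end{itemize}
\end{proof}

\section{Conclusion and Open Problems}\label{se:conclusion}

Since the reduction runs in polynomial time, it transfers subexponential lower
bounds as well. By \cite[Lemma 2.1]{MIT}, the hypothesis $\spSH$ is equivalent
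to the statement that $\SAT$ has no algorithm running in time
$2^{O(s^{1-\varepsilon})}$ for any $\varepsilon>0$. Under $\spSH$,
Theorem~\ref{th:red} thus rules out time $2^{O(n_G^{1-\varepsilon})}$ at every
hard point and for every $\varepsilon>0$.

The reduction uses only that $\delta\neq0$ and that $\gamma$ is neither zero nor
a root of unity. Theorem~\ref{th:red} therefore holds for all such algebraic
numbers, with the arithmetic done in $\Q(\gamma,\delta)$.

Our queries can have quadratically many edges and need not be planar. The proof
therefore does not address the results of \cite{Kotek} on planar graphs. We do
not know whether, at every hard point, there is a polynomial-time reduction from
$\SAT$ whose queries have $O(s)$ edges.

\end{document}
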